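\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}

\begin{document}
\title{Betti numbers of smooth toric fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all pairs of positive integers with $b_2\le b_4\le\frac25b_2^2-Cb_2$, where $C$ is an absolute constant, occur as Betti numbers of smooth projective toric fourfolds. For the iterated toric blow-ups of any given smooth complete toric fourfold $Y$, we determine the possible Betti numbers up to a linear error term. The largest $b_4$ is asymptotic to $\frac13b_2^2$, $\frac38b_2^2$ or $\frac25b_2^2$, depending on how the invariant surfaces of $Y$ intersect, and all three cases occur. For arbitrary smooth toric fourfolds the optimal coefficient lies between $\frac25$ and $\frac7{15}$. We conjecture that it equals $\frac25$.
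\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complete simplicial toric variety over $\CC$. Its odd Betti numbers vanish, and the even ones form the $h$-vector of its fan, see \cite[Chapter~12]{CLS}. For projective $X$, the sequences arising in this way are described by the $g$-theorem of Billera and Lee \cite{BL} and Stanley \cite{St}. In dimension four the only data are $b_2$ and $b_4$, and the answer is
\begin{equation} \label{eg}
1\le b_2\le b_4\le\frac{b_2(b_2+1)}2.
\end{equation}

Much less is known when $X$ is required to be smooth. In 1986 Ewald asked which combinatorial types of polytopes correspond to smooth toric varieties; see \cite{De,Ay,Su,HH} for results in dimension three. Gretenkort, Kleinschmidt and Sturmfels \cite{GKS} showed that essentially no cyclic polytope does, and discussed the consequences for rational cohomology. Since cyclic polytopes attain the upper bound in~\eqref{eg}, one is led to the problem of finding the Betti numbers of smooth toric varieties. Up to dimension three it is solved by blowing up points on a projective space. This paper deals with the first open case, that of fourfolds.

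Two bounds come for free. A product of two toric surfaces of equal Picard number has $b_4=\frac14b_2^2+2$, and we are not aware of a construction with a larger leading coefficient in the literature. On the other hand, the reduction modulo $2$ used by Davis and Januszkiewicz \cite{DJ} gives $b_4\le\frac7{15}b_2^2+O(b_2)$. Our first result fills most of the region between these bounds.

\begin{theorem} \label{tmain}
There is a constant $C$ such that every pair of positive integers $(b_2,b_4)$ with
$$
b_2\le b_4\le\frac25\,b_2^2-Cb_2
$$
is the pair of Betti numbers of a smooth projective toric fourfold.
\end{theorem}

By a \emph{toric blow-up} we mean the blow-up of an orbit closure of codimension at least two. It raises $b_2$ by one, so the Betti numbers of an iterated blow-up $X$ are determined by the number of steps and by the difference
$$
g(X):=b_4(X)-b_2(X).
$$
For a smooth complete toric fourfold $Y$, let $\omega(Y)$ be the largest number of irreducible invariant surfaces in $Y$ any two of which meet in exactly one point. Put
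$$
m(Y):=\max\{3,\omega(Y)\} \quad \text{and} \quad \gamma(Y):=\frac{m(Y)-1}{2\,m(Y)}.
$$
The second result solves the problem for iterated blow-ups, up to a linear error term.

\begin{theorem} \label{tblow}
Let $Y$ be a smooth complete toric fourfold. Denote by $S_k(Y)$ the set of numbers $g(X)-g(Y)$, where $X$ is obtained from $Y$ by $k$ toric blow-ups. Then there is a constant $c=c(Y)$ such that
$$
\bigl[\,0,\ \gamma(Y)(k-c)^2\,\bigr]\cap\ZZ \ \subseteq \ S_k(Y) \ \subseteq \ \bigl[\,0,\ \gamma(Y)(k+c)^2\,\bigr]
$$
for all $k\ge c$. The number $\gamma(Y)$ equals $\frac13$, $\frac38$ or $\frac25$, and each of these values is taken on a projective fourfold~$Y$.
\end{theorem}

For instance, $\gamma(\PP^4)=\frac13$. Theorem~\ref{tblow} shows that the coefficient in Theorem~\ref{tmain} cannot be improved by blowing up any fixed variety. We do not prove that it is optimal among all smooth toric fourfolds; the range between $\frac25$ and $\frac7{15}$ remains open.

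\smallskip

The paper is organized as follows. In Section~\ref{s1} we record how a toric blow-up changes the edges of a fan. Section~\ref{s2} is devoted to the invariant $\omega$. In Section~\ref{s3} we attach a graph to a sequence of blow-ups and derive the upper bound from Tur\'an's theorem (Proposition~\ref{pup}). Section~\ref{s4} realizes the intermediate values. In Section~\ref{s5} we construct a smooth projective toric fourfold with $\omega=5$. Theorems~\ref{tmain} and~\ref{tblow} are proved in Section~\ref{s6}. Section~\ref{s7} contains consequences for arbitrary smooth fourfolds and a conjecture.

\section{Regular fans and star subdivisions} \label{s1}

Our reference for toric varieties is \cite{CLS}. Smooth complete toric fourfolds correspond to complete fans $\Sigma$ in a lattice $N\cong\ZZ^4$ that are \emph{regular}, i.e., each maximal cone is generated by a basis of $N$. We identify a cone with the set of its primitive generators, and speak of \emph{vertices}, \emph{edges}, \emph{triangles} and \emph{tetrahedra} of $\Sigma$. They form a triangulation of the three-dimensional sphere. Thus each triangle lies in two tetrahedra, and the link of an edge $e$ is a cycle. The length $\ell(e)\ge3$ of this cycle is the number of tetrahedra containing~$e$.

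Let $f_0$ and $f_1$ be the numbers of vertices and edges. The Betti numbers of the corresponding variety are
\begin{equation} \label{ebetti}
b_2=f_0-4, \qquad b_4=f_1-3f_0+6,
\end{equation}
see \cite[Section~12.3]{CLS}. Hence $g=f_1-4f_0+10$. We use the same notation for an invariant of a variety and of its fan.

The blow-up of the orbit closure given by a face $\tau$ with $|\tau|\ge2$ corresponds to the \emph{star subdivision} $\Sigma'$ of $\Sigma$ along $\tau$. It has one new vertex $v=\sum_{a\in\tau}a$, and each tetrahedron $\sigma\supseteq\tau$ is replaced by the tetrahedra
$$
(\sigma\setminus\{a\})\cup\{v\}, \qquad a\in\tau.
$$
The fan $\Sigma'$ is complete and regular, and it is projective if $\Sigma$ is.

\begin{definition}
An edge $e'$ of $\Sigma'$ is called \emph{inherited} in the following two cases.
\begin{enumerate}
\item[1)] The edge $e'$ belongs to $\Sigma$. Then its \emph{parent} is $e'$ itself.
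\item[2)] The face $\tau$ is an edge and $e'=\{a,v\}$ with $a\in\tau$. Then $e'$ is a \emph{half} of $\tau$, and its \emph{parent} is $\tau$.
\end{enumerate}
The other edges of $\Sigma'$ are called \emph{fresh}.
\end{definition}

\begin{lemma} \label{lstep}
Let $\Sigma'$ be the star subdivision of $\Sigma$ along $\tau$.
\begin{enumerate}
\item[(a)] The difference $g(\Sigma')-g(\Sigma)$ equals $0$ if $\tau$ is a tetrahedron, $1$ if $\tau$ is a triangle, and $\ell(\tau)-3$ if $\tau$ is an edge.
\item[(b)] A fresh edge $e'$ satisfies $\ell(e')\le4$.
\item[(c)] Let $e'$ be an inherited edge with parent $e$. Then $\ell(e')=\ell(e)+1$ if $e\cup\tau$ is a tetrahedron of $\Sigma$, and $\ell(e')=\ell(e)$ otherwise.
\end{enumerate}
Here $\ell(e')$ is computed in $\Sigma'$, while $\ell(e)$ and $\ell(\tau)$ are computed in $\Sigma$.
\end{lemma}

\begin{proof}
(a) The vertex $v$ has $4$, $5$ or $\ell(\tau)+2$ neighbors, respectively. In the last case the edge $\tau$ disappears. No other edge is ever removed.

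(b) Let $e'=\{v,w\}$. If $w\in\tau$, then $|\tau|\ge3$, and each tetrahedron containing $\tau$ produces $|\tau|-1$ tetrahedra containing $e'$. So $\ell(e')$ is $2\cdot2$ or $1\cdot3$. If $w\notin\tau$, then each tetrahedron containing $\tau\cup\{w\}$ produces $|\tau|$ tetrahedra containing $e'$, with the same result.

(c) If $e=\tau$, then each tetrahedron containing $e$ produces exactly one tetrahedron containing $e'$. Let $e\ne\tau$. A tetrahedron $\sigma$ containing $e$ is affected only if it contains $\tau$, and then it produces $|\tau\setminus e|$ tetrahedra containing $e$. This number is $2$ if $\sigma=e\cup\tau$, and $1$ otherwise.
\end{proof}

\section{Joined edges} \label{s2}

\begin{definition}
Two edges of $\Sigma$ are \emph{joined} if their union is a tetrahedron of $\Sigma$.
\end{definition}

Joined edges are disjoint, and each of them lies in the link of the other. Two edges are joined precisely when the corresponding invariant surfaces meet in one point. So $\omega(\Sigma)$ is the largest size of a family of pairwise joined edges.

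Among all triangulated spheres this number is unbounded. By Gale's evenness condition \cite{Ga}, the edges $\{1,2\},\{3,4\},\ldots$ of a four-dimensional cyclic polytope are pairwise joined. Regularity restricts it severely.

\begin{lemma} \label{lfive}
Every complete regular four-dimensional fan satisfies $\omega(\Sigma)\le5$.
\end{lemma}

\begin{proof}
An edge spans a two-dimensional subspace of $N/2N$, and such a subspace has three nonzero vectors. Joined edges span complementary subspaces. Finally, $N/2N$ has fifteen nonzero vectors.
\end{proof}

\begin{lemma} \label{lparent}
Let $\Sigma'$ be a star subdivision of $\Sigma$.
\begin{enumerate}
\item[(a)] If two inherited edges are joined in $\Sigma'$, then their parents are joined in $\Sigma$.
\item[(b)] A family of pairwise joined edges of $\Sigma'$ that contains a fresh edge has at most three members.
\end{enumerate}
In particular, $m(\Sigma')\le m(\Sigma)$.
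\end{lemma}

\begin{proof}
(a) Let $e_1$ and $e_2$ be the two edges. If neither contains the new vertex $v$, then $e_1\cup e_2$ is a tetrahedron of $\Sigma$. Suppose that $v\in e_1$. Then $e_1$ is a half of the subdivided edge $\tau$, the edge $e_2$ is its own parent, and $e_1\cup e_2$ arises from the tetrahedron $\tau\cup e_2$ of $\Sigma$.

(b) The other members are pairwise disjoint edges in the link of the fresh edge. By Lemma~\ref{lstep}(b), this link has at most four vertices.
\end{proof}

\begin{lemma} \label{lthree}
Starting with any complete regular four-dimensional fan, one can obtain three pairwise joined edges by subdividing a tetrahedron and then a triangle.
\end{lemma}

\begin{proof}
Subdivide a tetrahedron $\{a,b,p,q\}$ and call the new vertex $w$. We get, among others, the tetrahedra $\{a,b,w,p\}$, $\{a,b,w,q\}$ and $\{b,w,p,q\}$. Now subdivide the triangle $\{a,b,w\}$ and call the new vertex $v$. The resulting fan contains $\{v,a,b,p\}$, $\{v,a,w,q\}$ and $\{b,w,p,q\}$. So the edges $\{v,a\}$, $\{b,p\}$ and $\{w,q\}$ are pairwise joined.
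\end{proof}

\begin{example} \label{exp4}
The fan of $\PP^4$ has five vertices, so it has no three disjoint edges. Hence $\omega(\PP^4)=2$ and $\gamma(\PP^4)=\frac13$.
\end{example}

\section{The graph of a sequence of blow-ups} \label{s3}

We use Tur\'an's theorem \cite{Tu} in the following form: a graph on $k$ vertices without $m+1$ pairwise adjacent vertices has at most $\frac{m-1}{2m}k^2$ edges.

\begin{proposition} \label{pup}
Let $X$ be obtained from a smooth complete toric fourfold $Y$ by $k$ toric blow-ups. Then
$$
0\le g(X)-g(Y)\le\gamma(Y)\,k^2+b_2(Y)\,k.
$$
\end{proposition}

\begin{proof}
The first inequality follows from Lemma~\ref{lstep}(a). Let $\Sigma_0,\ldots,\Sigma_k$ be the successive fans, so that $\Sigma_t$ is the star subdivision of $\Sigma_{t-1}$ along a face $\tau_t$.

Suppose that $\tau_t$ is an edge. Put $e_{t,t-1}:=\tau_t$. If an edge $e_{t,s}$ of $\Sigma_s$ with $s\ge1$ has been defined and is inherited from $\Sigma_{s-1}$, let $e_{t,s-1}$ be its parent. The process stops at an index $r(t)$ such that either $r(t)=0$ or $e_{t,r(t)}$ is a fresh edge of $\Sigma_{r(t)}$. By Lemma~\ref{lstep}(b),
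\begin{equation} \label{estart}
\ell(e_{t,r(t)})\le\max\{4,\ f_0(\Sigma_0)-2\}\le b_2(Y)+3.
\end{equation}

Define a graph $G$ on the set $\{1,\ldots,k\}$. Two indices $s<t$ are adjacent if the following conditions hold:
\begin{enumerate}
\item[(G1)] $\tau_t$ is an edge and $r(t)<s$;
\item[(G2)] $\tau_s\cup e_{t,s-1}$ is a tetrahedron of $\Sigma_{s-1}$.
\end{enumerate}
Let $d_t$ be the number of indices $s<t$ adjacent to $t$. If $\tau_t$ is an edge, then Lemma~\ref{lstep}(c) gives
$$
\ell(\tau_t)=\ell(e_{t,r(t)})+d_t.
$$
Together with~\eqref{estart} and Lemma~\ref{lstep}(a), this implies
$$
g(\Sigma_t)-g(\Sigma_{t-1})\le d_t+b_2(Y).
$$
The same inequality holds if $\tau_t$ is a triangle or a tetrahedron, because $b_2(Y)\ge1$. The sum of all $d_t$ is the number of edges of $G$. By Tur\'an's theorem, it suffices to show that a clique in $G$ has at most $m(Y)$ elements.

Let $s<t_1<\ldots<t_q$ be a clique. By (G1), the edges $e_i:=e_{t_i,s-1}$ of $\Sigma_{s-1}$ are defined for $i=1,\ldots,q$. We claim that they are pairwise joined. Indeed, let $i<j$. Condition (G2) for the pair $t_i<t_j$ says that the edges $\tau_{t_i}=e_{t_i,t_i-1}$ and $e_{t_j,t_i-1}$ are joined in $\Sigma_{t_i-1}$. Repeated application of Lemma~\ref{lparent}(a) shows that $e_i$ and $e_j$ are joined in $\Sigma_{s-1}$.

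By (G2) for the pairs $s<t_i$, each set $\tau_s\cup e_i$ is a tetrahedron of $\Sigma_{s-1}$. If $\tau_s$ is an edge, then $\tau_s,e_1,\ldots,e_q$ are pairwise joined, and Lemma~\ref{lparent} yields
$$
q+1\le m(\Sigma_{s-1})\le m(Y).
$$
If $\tau_s$ is a triangle or a tetrahedron, then the tetrahedra containing $\tau_s$ have at most five vertices in total. The edges $e_1,\ldots,e_q$ are pairwise disjoint, so $q+1\le3\le m(Y)$.
\end{proof}

\begin{remark}
The proof uses only the simplicial complexes underlying the fans. Therefore Proposition~\ref{pup} remains true for weighted toric blow-ups of a smooth fourfold $Y$, where the new ray may be any rational ray in the relative interior of the subdivided cone.
\end{remark}

\section{Realization of intermediate values} \label{s4}

\begin{proposition} \label{plow}
Let $Y$ be a smooth complete toric fourfold. There is a constant $c$ such that for every $k\ge c$ the set $S_k(Y)$ contains all integers from $0$ to $\gamma(Y)(k-c)^2$.
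\end{proposition}

\begin{proof}
Write $m=m(Y)$ and $\gamma=\gamma(Y)$. Subdividing a tetrahedron does not change $g$. Hence $0\in S_k(Y)\subseteq S_{k+1}(Y)$ for all $k$, and it is enough to reach each value in at most $k$ steps.

If $\omega(Y)\ge3$, let $\Sigma$ be the fan of $Y$. Otherwise let $\Sigma$ be the fan provided by Lemma~\ref{lthree}. In both cases $\Sigma$ has $m$ pairwise joined edges $e_1,\ldots,e_m$, and $g_0:=g(\Sigma)$ equals $g(Y)$ or $g(Y)+1$. Let $\ell_i$ be the value of $\ell(e_i)$ in $\Sigma$, and put $L:=\max_i\ell_i$.

We modify the fan, together with the marked edges $e_1,\ldots,e_m$, by operations of two kinds.

\smallskip

{\it A move at $i$}. Subdivide $e_i$ and mark one of its halves in its place. The marked edges remain pairwise joined. By Lemma~\ref{lstep}, the number $g$ grows by $\ell(e_i)-3$, the number $\ell(e_i)$ is preserved, and each $\ell(e_j)$ with $j\ne i$ grows by one.

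\smallskip

{\it An insertion}. Subdivide a tetrahedron that contains $e_1$ and no other marked edge. It exists because the pairwise disjoint edges $e_2,\ldots,e_m$ cannot exhaust the edges of the cycle that forms the link of $e_1$. The marked edges remain pairwise joined. The number $\ell(e_1)$ grows by one, while $g$ and all $\ell(e_j)$ with $j\ne1$ are preserved.

\smallskip

Let us first make $n$ moves in the cyclic order $1,2,\ldots,m,1,2,\ldots$, and denote the resulting value of $g$ by $g_n$. If the $t$-th move is made at $i$, then
$$
g_t-g_{t-1}=\ell_i-3+(t-1)-\left\lfloor\frac{t-1}m\right\rfloor.
$$
It follows that
\begin{equation} \label{egrow}
\frac{m-1}m\,n\le g_{n+1}-g_n\le n+L \quad \text{and} \quad g_{n+1}\ge g_0+\gamma n^2.
\end{equation}

Exactly $\lceil n/m\rceil$ of the $n$ moves are made at $1$. Suppose that we add an insertion at a moment when $j$ of these are still to come, where $0\le j\le\lceil n/m\rceil$. Then the final value of $g$ grows by $j$, and the effects of several insertions add up. So $m$ insertions allow us to add any integer from $0$ to $n$. Subdividing at most $L$ triangles at the end, we can further add any integer from $0$ to $L$.

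By~\eqref{egrow}, every integer in $[g_n,g_{n+1}]$ is thus reached from $\Sigma$ in at most $n+m+L$ steps. Applying this to $0,1,\ldots,n$, we reach every integer in $[g_0,g_0+\gamma n^2]$ within the same number of steps. The value $g(Y)$ needs no steps at all. So one may take $c=m+L+2$.
\end{proof}

\section{Five surfaces on a projective fourfold} \label{s5}

We show that the bound of Lemma~\ref{lfive} is attained by a projective fan. In terms of polytopes, we need five two-dimensional faces of a smooth four-dimensional polytope such that any two of them meet in a single vertex.

\begin{proposition} \label{pfive}
There is a smooth projective toric fourfold $Y$ with $\omega(Y)=5$.
\end{proposition}

\begin{proof}
Let $x_1,x_2,y_1,y_2$ be the coordinates on $\RR^4$, and let $N$ be the lattice of linear forms with integer coefficients. Consider five pairs of affine functions $u_i,u_i'$, together with one integer combination $h_i$ of each pair:
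$$
\begin{array}{c|l|l|l}
i & u_i & u_i' & h_i \\ \hline
1 & x_1 & x_2 & 4u_1-u_1' \\
2 & y_1 & y_2 & 4u_2+u_2' \\
3 & y_1-x_1 & y_2-x_2-1 & -u_3' \\
4 & y_1+x_2-4 & y_2-x_1-x_2+7 & 3u_4+2u_4' \\
5 & y_1-x_1+x_2-3 & y_2-x_1+4 & -2u_5-u_5'
\end{array}
$$
We check two properties.
\begin{enumerate}
\item[(P1)] For $i\ne j$, the linear parts of $u_i,u_i',u_j,u_j'$ form a basis of $N$. In particular, these four functions have a unique common zero $p_{ij}$.
\item[(P2)] If $l\notin\{i,j\}$, then $h_l(p_{ij})>0$.
\end{enumerate}

For $i\ge2$, the linear parts of $u_i,u_i'$ are the components of the vector $y-A_ix$, where
$$
A_2=\begin{pmatrix}0&0\\0&0\end{pmatrix},\quad
A_3=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
A_4=\begin{pmatrix}0&-1\\1&1\end{pmatrix},\quad
A_5=\begin{pmatrix}1&-1\\1&0\end{pmatrix}.
$$
So (P1) is clear if $1\in\{i,j\}$, and otherwise it means that $\det(A_i-A_j)=\pm1$. This determinant equals $-1$ for $\{i,j\}=\{4,5\}$ and $1$ for the remaining five pairs.

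Property (P2) is read off from the next table, where points are written as $(x_1,x_2,y_1,y_2)$.
$$
\begin{array}{c|l|rrrrr}
ij & p_{ij} & h_1 & h_2 & h_3 & h_4 & h_5 \\ \hline
12 & (0,0,0,0)   & 0  & 0  & 1 & 2  & 2  \\
13 & (0,0,0,1)   & 0  & 1  & 0 & 4  & 1  \\
14 & (0,0,4,-7)  & 0  & 9  & 8 & 0  & 1  \\
15 & (0,0,3,-4)  & 0  & 8  & 5 & 3  & 0  \\
23 & (0,-1,0,0)  & 1  & 0  & 0 & 1  & 4  \\
24 & (3,4,0,0)   & 8  & 0  & 5 & 0  & 3  \\
25 & (4,7,0,0)   & 9  & 0  & 8 & 1  & 0  \\
34 & (8,-4,8,-3) & 36 & 29 & 0 & 0  & 21 \\
35 & (8,3,8,4)   & 29 & 36 & 0 & 21 & 0  \\
45 & (1,3,1,-3)  & 1  & 1  & 7 & 0  & 0
\end{array}
$$

The two coefficients defining $h_i$ are coprime, so we can complete $h_i$ to a basis $h_i,h_i'$ of the group $\ZZ u_i+\ZZ u_i'$. After adding a large multiple of $h_i$ to $h_i'$, we may assume that the functions $h_l'$ satisfy (P2) as well. Consider the rational polytope
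$$
R:=\{p\in[-9,9]^4 \ ; \ h_i(p)\ge0 \ \text{and} \ h_i'(p)\ge0 \ \text{for} \ i=1,\ldots,5\}.
$$
At the point $p_{ij}$ the functions $h_i,h_i',h_j,h_j'$ vanish, and all other inequalities defining $R$ are strict. By (P1), the polytope $R$ is four-dimensional, $p_{ij}$ is a vertex of it, and the inner normal cone at $p_{ij}$ is generated by the basis $e_i\cup e_j$ of $N$. Here $e_i$ denotes the set consisting of the linear parts of $h_i$ and $h_i'$.

The normal fan of $R$ is projective. By \cite[Theorem~11.1.9]{CLS}, any fan has a regular refinement that contains all its regular cones and induces a projective morphism. Such a refinement of the normal fan of $R$ defines a smooth projective toric fourfold $Y$, and the edges $e_1,\ldots,e_5$ are pairwise joined in it. Lemma~\ref{lfive} gives $\omega(Y)=5$.
\end{proof}

\begin{corollary} \label{cfour}
There is a smooth projective toric fourfold with $\omega=4$.
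\end{corollary}

\begin{proof}
Take the fan $\Sigma$ from Proposition~\ref{pfive} and subdivide all its tetrahedra one after another. A family of pairwise joined edges has at most two members in a given tetrahedron. If there are two, we discard one of them, and the remaining edges stay pairwise joined after this tetrahedron is subdivided. So each step lowers $\omega$ by at most one.

In the final fan every tetrahedron contains a new vertex. Hence a family of two or more pairwise joined edges includes an edge that is not in $\Sigma$. Go back to the last step at which a member of the family was fresh. Lemma~\ref{lparent} shows that the family has at most three members. Thus $\omega$ passes from $5$ to at most $3$, and it takes the value $4$ on the way.
\end{proof}

\section{Proofs of Theorems~\ref{tmain} and~\ref{tblow}} \label{s6}

\begin{proof}[Proof of Theorem~\ref{tblow}]
The first inclusion is Proposition~\ref{plow}, and it remains valid when $c$ is increased. Since $\gamma(Y)\ge\frac13$, the second inclusion follows from Proposition~\ref{pup} as soon as $c\ge\frac32b_2(Y)$.

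By Lemma~\ref{lfive}, the number $m(Y)$ equals $3$, $4$ or $5$. These cases give $\gamma(Y)=\frac13$, $\frac38$ and $\frac25$. Projective examples are provided by Example~\ref{exp4}, Corollary~\ref{cfour} and Proposition~\ref{pfive}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
Let $Y$ be the fourfold from Proposition~\ref{pfive} and $c$ the corresponding constant from Theorem~\ref{tblow}. We have $g(Y)\ge0$ by~\eqref{eg}. Put
$$
C:=b_2(Y)+g(Y)+c.
$$
Consider a pair $(b_2,b_4)$ as in the theorem and let $g:=b_4-b_2\ge0$. The assumed inequalities force $b_2\ge C$.

If $g\le b_2-1$, we start with $\PP^4$ and blow up successively $g$ invariant curves and $b_2-1-g$ fixed points. By Lemma~\ref{lstep}(a), the result has the required Betti numbers.

Let $g\ge b_2$ and put $k:=b_2-b_2(Y)$. Then $k\ge c$ and
$$
0\le g-g(Y)\le\frac25\,b_2^2-Cb_2\le\frac25\,(b_2-C)^2\le\frac25\,(k-c)^2.
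$$
By Theorem~\ref{tblow}, the number $g-g(Y)$ lies in $S_k(Y)$. So the pair $(b_2,b_4)$ is realized by an iterated toric blow-up of $Y$, which is smooth and projective.
\end{proof}

\section{Arbitrary smooth toric fourfolds} \label{s7}

For completeness we prove the general upper bound quoted in the Introduction. It is a quantitative form of the observation of Davis and Januszkiewicz \cite[Section~1]{DJ} that neighborly polytopes with many vertices admit no characteristic function.

\begin{proposition} \label{pgen}
Every smooth complete toric fourfold satisfies
$$
15\,b_4\le7\,b_2^2+11\,b_2+22.
$$
\end{proposition}

\begin{proof}
The endpoints of an edge have distinct nonzero images in $N/2N$. So the graph of the fan is $15$-colorable, and $f_1\le\frac7{15}f_0^2$. Now apply~\eqref{ebetti}.
\end{proof}

Theorem~\ref{tmain} and Proposition~\ref{pgen} together give the following estimate.

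\begin{corollary}
Among the pairs $(b_2,b_4)$ that satisfy~\eqref{eg} and have a given value of $b_2$, the proportion realized by smooth projective toric fourfolds lies between $\frac45-O(1/b_2)$ and $\frac{14}{15}+O(1/b_2)$.
\end{corollary}

A smooth lattice polytope whose normal fan defines a fourfold with Betti numbers $b_2$ and $b_4$ has $b_2+4$ facets and $2+2b_2+b_4$ vertices. So Theorem~\ref{tmain} also has a combinatorial form.

\begin{corollary}
There are smooth four-dimensional lattice polytopes with $n$ facets and $\frac25n^2-O(n)$ vertices.
\end{corollary}

\begin{remark}
Fix $s$ and take the product of $s$ such polytopes of nearly equal size. We obtain smooth polytopes of dimension $4s$ with $n$ facets and $\bigl(\frac25+o(1)\bigr)^s(n/s)^{2s}$ vertices. Asymptotically, this is $(8/5)^s$ times the maximum for products of polygons.
\end{remark}

\begin{conjecture} \label{con}
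Smooth complete toric fourfolds satisfy $b_4\le\bigl(\frac25+o(1)\bigr)b_2^2$ as $b_2\to\infty$.
\end{conjecture}

By Proposition~\ref{pup}, Proposition~\ref{pgen} and Lemma~\ref{lfive}, Conjecture~\ref{con} holds for every sequence of fourfolds $X$ that are iterated toric blow-ups of smooth fourfolds $Y$ with $b_2(Y)=o(b_2(X))$.

\begin{thebibliography}{99}

\bibitem{Ay}
A.~Ayzenberg. Toric manifolds over 3-polytopes. arXiv:1607.03377.

\bibitem{BL}
L.~Billera and C.~Lee. A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes. J. Combin. Theory Ser.~A 31 (1981), 237--255.

\bibitem{CLS}
D.~Cox, J.~Little, and H.~Schenck. \emph{Toric Varieties}. Graduate Studies in Mathematics 124, Amer. Math. Soc., Providence, RI, 2011.

\bibitem{DJ}
M.~Davis and T.~Januszkiewicz. Convex polytopes, Coxeter orbifolds and torus actions. Duke Math.~J. 62 (1991), 417--451.

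\bibitem{De}
C.~Delaunay. On hyperbolicity of toric real threefolds. Int. Math. Res. Not. 2005, no.~51, 3191--3201.

\bibitem{Ga}
D.~Gale. Neighborly and cyclic polytopes. In: \emph{Convexity}, Proc. Sympos. Pure Math. 7, Amer. Math. Soc., Providence, RI, 1963, 225--232.

\bibitem{GKS}
J.~Gretenkort, P.~Kleinschmidt, and B.~Sturmfels. On the existence of certain smooth toric varieties. Discrete Comput. Geom. 5 (1990), 255--262.

\bibitem{HH}
C.~Haase and K.~Huang. Smooth 3-polytopes. arXiv:2612.37894.

\bibitem{St}
R.~Stanley. The number of faces of a simplicial convex polytope. Adv. Math. 35 (1980), 236--238.

\bibitem{Su}
Y.~Suyama. Simplicial 2-spheres obtained from non-singular complete fans. arXiv:1409.3713.

\bibitem{Tu}
P.~Tur\'an. On an extremal problem in graph theory (in Hungarian). Mat. Fiz. Lapok 48 (1941), 436--452.

\end{thebibliography}

\end{document}
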